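\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\cb{{\mbox{\tiny\it CB}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{On the Capacity of Linear Computation Broadcast:\\ One Symbol at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-user computation broadcast, a single transmission must allow User $i$, who holds $W_i'$, to recover $W_i$, for $i=1,2$. Sun and Jafar determined the capacity when all four variables are linear functions of uniform data over a finite field. Their theorem is proved here by a short induction with two cases. If some symbol is new to both users and is among those that both must end up knowing, then sending it lowers the converse bound by exactly one. If there is no such symbol, then serving the users separately already meets the bound. The proof needs no decomposition of the messages or signal spaces, no random coding and no field extension. It gives an optimal scalar linear code over every finite field.
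\end{abstract}

\section{Introduction}
A network that is used for computing leaves its nodes with functions of the same data from which their next demands are drawn. Sun and Jafar \cite{SJ} introduced computation broadcast to measure how much communication this dependence can save. Their main result is the capacity of the two-user \emph{linear} problem \cite[Theorem 3]{SJ}, which matches their general converse \cite[Theorem 2]{SJ}. It is the starting point for later work on more users \cite{YJ3,YJK,MT}, non-linear demands \cite{MVD} and wireless channels \cite{TJ}.

The difficulty in the theorem is achievability, and we know of two earlier routes to it. The proof in \cite{SJ} splits each message into three parts. It shows that the two middle parts have equal dimension and are related through an invertible matrix, designs a code for each of the three sub-problems, and adds up their costs. The second route is to specialize the three-user scheme of Yao and Jafar \cite{YJ3}, or its $K$-user extension by Ma and Tuninetti \cite{MT}. These works attach to each user the space spanned by its demand and side-information together. For two users, they multicast a block of symbols from the intersection of the two spaces and unicast the rest. One must then determine the size of the block, show that a block of that size can have full rank relative to both side-informations at once (in \cite{YJ3}, by random coding over an extension field), and match the total cost to the converse.

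The second route is the closest to this work, and we take from it the idea of looking in the intersection. The other ingredient is the familiar fact that a vector space is not the union of two proper subspaces. In network coding it appears as the existence of a packet that is innovative to $K$ receivers whenever the field has at least $K$ elements \cite[Section III]{KSS}; see also the greedy code construction of \cite{Jaggi}.

Our contribution is to use the converse bound itself as the quantity that an induction drives down. A transmitted symbol is simply more side-information, so what remains after one transmission is another instance of the same problem. It is therefore enough to find \emph{one} good symbol, and the number of multicast symbols never has to be computed. The whole achievability argument is the two cases in Section \ref{sec:ach}. The converse is that of \cite{SJ}, written as one application of the chain rule. No earlier result on computation broadcast is assumed.

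The secondary results of \cite{SJ} on non-linear matching problems are not reproved. The Appendix, which is independent of the rest of the paper, shows that one of them is incorrect as stated.

{\it Notation: The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$. The column span of a matrix is written $\spn(\cdot)$. In the linear setting, entropy is measured in $q$-ary symbols.}

\section{Problem Statement and Preliminaries}
An instance is a joint distribution of four random variables $(w_1,w_1',w_2,w_2')$ on finite alphabets.

\subsection{Structural and Entropic Formulations}
In the \emph{structural} formulation with block length $L$, the tuple $(W_1,W_1',W_2,W_2')$ consists of $L$ independent copies of $(w_1,w_1',w_2,w_2')$. A scheme is any jointly distributed random variable $S$ with
\begin{align}
H(W_1\mid S,W_1')=H(W_2\mid S,W_2')=0. \label{eq:dec}
\end{align}
Its cost is $H(S)/L$ and its rate is $H(W_1,W_2)/H(S)$. The capacity $C_\cb$ is the supremum of the rate over all $L$ and all schemes.

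The \emph{entropic} formulation keeps \eqref{eq:dec}, but lets $(W_1,W_1',W_2,W_2')$ have any distribution in which each subset of the four variables has $L$ times the entropy of the corresponding subset of $(w_1,w_1',w_2,w_2')$. The supremum of the rate is then denoted $\overline{C}_\cb$. This is a relaxation, so $C_\cb\leq\overline{C}_\cb$.

For any instance, define
\begin{align}
h_i=H(w_i\mid w_i'),\quad g_i=H(w_i\mid w_i',w_j,w_j'),\quad D=\max(h_1+g_2,\;h_2+g_1). \label{eq:D}
\end{align}
Since $h_i-g_i=I(w_i;w_j,w_j'\mid w_i')$, we can also write $D$ in the form used in \cite{SJ},
\begin{align*}
D=H(w_1|w_1')+H(w_2|w_2')-\min\Big(I(w_1;w_2,w_2'|w_1'),\,I(w_2;w_1,w_1'|w_2')\Big).
\end{align*}
If $D=0$, both users already know their demands and nothing needs to be sent. Formulas that divide by $D$ refer to the case $D>0$.

\subsection{Linear Computation Broadcast}
An instance is \emph{linear} if $w_i={\bf X}^T{\bf V}_i$ and $w_i'={\bf X}^T{\bf V}_i'$, where ${\bf X}$ is uniform over $\F_q^m$ and ${\bf V}_i,{\bf V}_i'$ are arbitrary matrices over $\F_q$ with $m$ rows. Schemes are not required to be linear.

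We identify a vector ${\bf s}\in\F_q^m$ with the symbol ${\bf X}^T{\bf s}$. A user who knows some vectors then knows their whole span. The spaces that User $i$ knows at the start, and must know at the end, are
\begin{align*}
\A_i=\spn({\bf V}_i')\quad\subseteq\quad\B_i=\spn([{\bf V}_i',{\bf V}_i]).
\end{align*}
For any matrix ${\bf M}$, the vector ${\bf X}^T{\bf M}$ is uniform over the image of a linear map, so its entropy is the rank of ${\bf M}$. Hence
\begin{align}
h_i=\dim\B_i-\dim\A_i,\qquad g_i=\dim(\B_i+\B_j)-\dim(\A_i+\B_j). \label{eq:dim}
\end{align}

\section{Results}
\subsection{A General Converse}
\begin{theorem}[Sun and Jafar]\label{thm:con}
For any instance, in either formulation, every scheme has $H(S)\geq LD$. Therefore $C_\cb\leq\overline{C}_\cb\leq H(w_1,w_2)/D$.
\end{theorem}
The proof is in Section \ref{sec:con}.

\subsection{Capacity of the Linear Problem}
\begin{theorem}[Sun and Jafar]\label{thm:lin}
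For every linear instance over any finite field, and every block length $L$, a scalar linear scheme attains $H(S)=LD$. Therefore
\begin{align*}
C_\cb=\overline{C}_\cb=\frac{H(w_1,w_2)}{H(w_1|w_1')+H(w_2|w_2')-\min\Big(I(w_1;w_2,w_2'|w_1'),\,I(w_2;w_1,w_1'|w_2')\Big)}.
\end{align*}
\end{theorem}
The proof is in Section \ref{sec:ach}. It amounts to the following rule: \emph{as long as $\B_1\cap\B_2$ contains a vector that neither user knows, send any such vector; then send each user what it still lacks.}

\subsection*{Example}
Take the instance over $\F_3$ that is worked out in \cite[Section 3.2]{SJ},
\begin{align*}
w_1'&=(x_1,x_3), & w_1&=(x_1+2x_2,\;x_3+x_5,\;x_1+x_4+x_6,\;x_7),\\
w_2'&=(x_2,x_4), & w_2&=(2x_1+x_2,\;x_5,\;x_2+x_4+2x_6).
\end{align*}
Here $(h_1,h_2,g_1,g_2)=(4,3,1,0)$, so $D=4$. The space $\B_1\cap\B_2$ is spanned by $x_1,x_2,x_5,x_4+x_6$. The symbols $x_1+x_2$, $x_5$ and $x_4+x_6$, sent in turn, are each new to both users. After them User $2$ knows all of $\B_2$, and User $1$ lacks only $x_7$, which is the fourth transmission.

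\section{Proof of Theorem \ref{thm:con}: Converse}\label{sec:con}
By the chain rule,
\begin{align*}
H(S)&\geq I(S;W_j,W_i',W_i\mid W_j')\\
&=I(S;W_j\mid W_j')+I(S;W_i'\mid W_j,W_j')+I(S;W_i\mid W_i',W_j,W_j').
\end{align*}
The middle term is non-negative. By \eqref{eq:dec}, the other two equal $H(W_j\mid W_j')$ and $H(W_i\mid W_i',W_j,W_j')$, which are $Lh_j$ and $Lg_i$ in either formulation. Taking both choices of $(i,j)$ gives $H(S)\geq LD$. \hfill\QED

\section{Proof of Theorem \ref{thm:lin}: Achievability}\label{sec:ach}
We show that for any subspaces $\A_1\subseteq\B_1$ and $\A_2\subseteq\B_2$ of $\F_q^m$, broadcasting at most $D$ vectors lets each User $i$ pass from $\A_i$ to $\B_i$, where $D$ is given by \eqref{eq:D} and \eqref{eq:dim}. The proof is by induction on $h_1$. When $h_1=0$ we have $\B_1=\A_1$, so only Case 2 can occur.

\medskip
\noindent{\bf Case 1: Some ${\bf s}\in\B_1\cap\B_2$ lies in neither $\A_1$ nor $\A_2$.}
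Broadcast ${\bf s}$, and replace each $\A_i$ by $\A_i+\spn({\bf s})$, which is still inside $\B_i$. In \eqref{eq:dim}, each $h_i$ drops by one because ${\bf s}\notin\A_i$, and each $g_i$ is unchanged because ${\bf s}\in\B_j$. So $D$ drops by one, and by induction at most $D-1$ further vectors suffice.

\medskip
\noindent{\bf Case 2: $\B_1\cap\B_2\subseteq\A_1\cup\A_2$.}
Then $\B_1\cap\B_2\subseteq\A_i$ for some $i$. Otherwise it would contain vectors ${\bf u}\in\A_1\setminus\A_2$ and ${\bf v}\in\A_2\setminus\A_1$, and hence ${\bf u}+{\bf v}$, which lies in neither. For this $i$ we have $\A_i\cap\B_j=\B_i\cap\B_j$, so
\begin{align*}
g_i&=\big(\dim\B_i+\dim\B_j-\dim(\B_i\cap\B_j)\big)-\big(\dim\A_i+\dim\B_j-\dim(\A_i\cap\B_j)\big)=h_i.
\end{align*}
Now serve the users separately: send $h_1$ vectors that extend a basis of $\A_1$ to one of $\B_1$, and $h_2$ vectors that do the same for $\A_2$ and $\B_2$. This takes $h_j+h_i=h_j+g_i\leq D$ vectors, and completes the induction.

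\medskip
Using these vectors on each of the $L$ copies of ${\bf X}$ gives a scheme that satisfies \eqref{eq:dec} and sends at most $LD$ symbols of $\F_q$. Thus $H(S)\leq LD$, and Theorem \ref{thm:con} gives equality together with the capacity formula. \hfill\QED

\section{Conclusion}
The capacity of two-user linear computation broadcast comes from one dichotomy: either a single symbol helps both users, or separate transmission is optimal. The scheme decodes correctly for every realization of the data, and the induction is valid over any field. The argument does depend on having two users. With three, the bound obtainable from the entropic formulation need not be achievable \cite{YJ3}, so an induction of this kind would have to follow a different quantity.

\section*{Appendix: A Correction for Matching Problems}
The non-linear instance CB$_2$ of \cite{SJ} has independent uniform $w_1',w_2'\in\{0,1\}$ and $w_1\in\mathbb{Z}_4$, with
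\begin{align*}
w_2=w_1+3w_1'+w_2'+2w_1'w_2' \pmod 4.
\end{align*}
According to \cite[Lemma 1]{SJ}, and to the minimally structured case of \cite[Theorem 5]{SJ}, its optimal cost is $4-\log_2 3\approx2.415$ bits. We show that the optimal cost is at most $2+\frac12\log_2\frac85\approx2.339$ bits, using the known fact that two parallel CHSH games can be won with probability $10/16$ \cite{Barrett}.

Multiply vectors coordinatewise. Define $F,G:\F_2^2\to\F_2^2$ by $F(11)=10$, $G(11)=01$, and $F=G=00$ elsewhere. Then $F(a)+G(b)=ab$ for ten of the sixteen pairs $(a,b)$: the seven with $a,b\neq11$ and $ab=00$, and also $(11,10)$, $(01,11)$ and $(11,11)$. For $L=2n$, apply $F$ and $G$ to consecutive pairs of coordinates. The set $E\subseteq\F_2^L\times\F_2^L$ on which $F(a)+G(b)=ab$ has density $(5/8)^n$. If $N=\lceil3n(8/5)^n\rceil$ translates of $E$ are chosen independently and uniformly, the expected number of uncovered points is at most $16^ne^{-3n}<1$. So some fixed list of $N$ translates covers everything.

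Write $a=W_1'$ and $b=W_2'$. The transmitter names a shift $(r,t)$ from the list with $(a+r,b+t)\in E$. Over $\F_2$, User $1$ computes $f=F(a+r)+at+rt$ and User $2$ computes $g=G(b+t)+rb$, so that $f+g=ab$. The transmitter also sends $Y=W_1+3a+2f$ modulo $4$, with bits read as the integers $0$ and $1$. User $1$ solves for $W_1$, and User $2$ obtains $W_2=Y+b+2g$ modulo $4$. There is no error, and $H(S)\leq2L+\log_2N$ bits. Dividing by $L$ and letting $n\to\infty$ gives the stated bound.

The converse for CB$_2$ in \cite{SJ} treats side-information sequences that agree in one position as identical, whereas a decoder's output in that position may depend on the whole sequence. The scheme above does not contradict the qualitative claim of \cite[Theorem 4]{SJ} that the general converse can be loose, and it has no bearing on Theorems \ref{thm:con} and \ref{thm:lin}.

\end{document}
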